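# Sobolev embeddings into mixed norm spaces with arbitrary inner norm, and the optimal lattice target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clavero and Soria found the smallest space of the form $\mathcal R(X,L^\infty)$ containing a first-order Sobolev space $W^1Z$. For every rearrangement invariant space $Z$ and every order $m<n$, we find the smallest target of $W^mZ$ among all Banach function spaces. Unless it is $L^\infty$, it is strictly smaller than every mixed norm target $\mathcal R(X,Y)$. We then reduce embeddings into mixed norm spaces with a general inner space $Y$, and fibres of any dimension, to Hardy inequalities on the unit square. We determine exactly in which dimensions these reductions hold for all spaces.

## 1. Introduction

Let $I=[0,1)$, $\Omega=I^n$ and $1\le m<n$. (For $m\ge n$, Sobolev functions are bounded.) Banach function spaces and associate spaces $E'$ are as in [BS]. The letters $X,Y,Z$ denote rearrangement invariant (r.i.) spaces on $(0,1)$, transferred to unit cubes by $\|f\|=\|f^*\|$. Put
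$$|D^mu|=\sum_{|\alpha|\le m}|\partial^\alpha u|,\qquad \|u\|_{W^mZ}=\big\||D^mu|\big\|_Z .$$
For $n=d+k$ with $d,k\ge1$, and $(x,y)\in I^d\times I^k$, put
$$\|u\|_{X(Y)}=\big\|x\mapsto\|u(x,\cdot)\|_Y\big\|_X .$$
We use the same notation on $I\times I$. The space $\mathcal R(X,Y)$ is the intersection of the $n$ spaces $X(Y)$ with $k=1$, one for each choice of the inner coordinate. By symmetry, $W^mZ\hookrightarrow\mathcal R(X,Y)$ if and only if $W^mZ\hookrightarrow X(Y)$ with $k=1$.

### Known results

Optimal r.i. targets of Sobolev spaces are known in great generality [EKP, KP, CPS]. Mixed norm targets go back to Gagliardo, Nirenberg and Fournier; see [AK] for refinements.

Clavero and Soria [CS] proved that $W^1Z\hookrightarrow\mathcal R(X,L^\infty)$ is equivalent to a one-dimensional Hardy inequality. They showed that the smallest such $X$ is given by
$$\|h\|_{X'}=\|h^{**}(t^{1/n'})\|_{Z'},\tag{1}$$
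and that this target improves the optimal r.i. target. They also found the optimal domain when the upper Boyd index of $X$ is less than $1$. The study is continued in Clavero's thesis [C]. To my knowledge, characterizations for general $X$ and $Z$ have been available only for the inner spaces $L^\infty$ and $L^1$.

Embeddings of Besov spaces into general lattices were studied by Netrusov [N]. Formula (2) below is classical for Lebesgue spaces. For $Z=L^p$, $1<p<\infty$, it is essentially the Muckenhoupt–Wheeden theorem [MW], which extends by standard methods to spaces with nontrivial Boyd indices. For $Z=L^1$ it is due to Maz'ya [M] and Meyers–Ziemer [MZ]. For $m=1$, its upper bound follows from a weighted inequality of Franchi, Pérez and Wheeden [FPW], recently revisited in [BMOPR].

### New results

Write $\ell(Q)$ for the side of a cube and $\langle v\rangle_Q$ for the mean of $v$ over $Q$. Put
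$$M_jv(z)=\sup_{Q\ni z}\ell(Q)^j\langle|v|\rangle_Q ,$$
where $Q$ runs over the dyadic subcubes of $\Omega$, including $\Omega$.

**Theorem A.** For every r.i. space $Z$ and every $v\in L^1(\Omega)$,
$$\sup_{\|u\|_{W^mZ}\le1}\int_\Omega|uv|\;\approx\;\|M_mv\|_{Z'},\tag{2}$$
with constants depending only on $n,m$. Let $E$ be any Banach function space on $\Omega$.

1. $W^mZ\hookrightarrow E$ if and only if $M_m:E'\to Z'$ is bounded.
2. The smallest Banach function space into which $W^mZ$ embeds is the space $\mathcal L^mZ$ with norm $\|u\|=\sup\{\int|uv|:\|M_mv\|_{Z'}\le1\}$.
3. If $W^mZ\hookrightarrow\mathcal R(X,Y)\ne L^\infty$, then $\mathcal L^mZ\subsetneq\mathcal R(X,Y)$.
4. The largest r.i. space $Z$ with $W^mZ\hookrightarrow E$ exists and has norm $\|f\|=\sup\{\int_0^1f^*(M_mv)^*:\|v\|_{E'}\le1\}$.

So the optimal target of [CS] is strictly improved whenever it is not $L^\infty$, and no further improvement is possible among Banach function spaces. No Boyd index condition is needed.

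For mixed norms the criterion can be made explicit. On $I^2$ put
$$\rho(s,t)=\min(s^{m/d},t^{m/k}),\qquad \Delta=\{(s,t):t^{1/k}<s^{1/d}\},$$
$$Hf(s,t)=\int_s^1\!\!\int_t^1\rho(\sigma,\tau)f(\sigma,\tau)\frac{d\tau}{\tau}\frac{d\sigma}{\sigma},\qquad Ff(s,t)=\int_t^1 \mathbf 1_\Delta(s,\tau)\,\tau^{m/k}f(s,\tau)\frac{d\tau}\tau .$$
Consider the following statements, where $f\ge0$ and $h$ are arbitrary.

- **(E)** $W^mZ\hookrightarrow X(Y)$.
- **(H)** $\|Hf\|_{X(Y)}\le C\|f\|_Z$.
- **(F)** $\int_0^1\|Ff(s,\cdot)\|_Y\,h^*(s)\,ds\le C\|f\|_Z\|h\|_{X'}$.

Let $\mu_f$ denote the distribution function of $f$. An r.i. space is *D-convex* (a notion of Kalton, see [MS]) if $\|f\|\le C\max_\nu\|f_\nu\|$ whenever $\mu_f=\frac1N\sum_{\nu=1}^N\mu_{f_\nu}$. Orlicz and Marcinkiewicz spaces are D-convex [MS]. So is $L^{p,q}$ for $1<p\le q<\infty$, because $\int\lambda^{q-1}\mu_f(\lambda)^{q/p}d\lambda$ is convex in $\mu_f$. Thus $Y'$ is D-convex whenever $Y$ is a Lebesgue or Orlicz space, or $Y=L^{p,q}$ with $q\le p$.

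**Theorem B.** Let $X,Y,Z$ be r.i. spaces.

- (a) (E) implies (H) and (F). If $k\le m$, then (H) implies (F).
- (b) If $Z'$ is D-convex, then (E) is equivalent to (H).
- (c) If $Y'$ is D-convex, or if $d\le m$, then (E) is equivalent to (H) and (F) together.
- (d) If $k>m$, there is a triple, with $Y$ a Lebesgue space, for which (H) holds and (F) fails. If $d>m$, there is a triple for which (H) and (F) hold and (E) fails.

Hence (H) characterizes (E) for all triples exactly when $m\ge\max(d,k)$. The pair (H), (F) does so exactly when $m\ge d$.

In the setting of [CS] we have $k=1$, and the result reads: *$W^mZ\hookrightarrow\mathcal R(X,Y)$ is equivalent to (H), provided $Y'$ or $Z'$ is D-convex, or $m=n-1$.* For triples not covered by (b) or (c), our criterion is Theorem A(1); we do not claim one of Hardy type.

Let $\varphi$ be concave, nondecreasing and positive on $(0,1]$, with $\varphi(0)=0$. Put $\|f\|_{\Lambda_\varphi}=\int_0^\infty\varphi(\mu_f(\lambda))\,d\lambda$. These spaces include $L^\infty$, $L^1$ and $L^{q,1}$.

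**Theorem C.** Let $Y=\Lambda_\varphi$. Some $X$ satisfies (E) if and only if $\rho(s,t)\varphi(t)/t\in Z'(I^2)$. In that case the smallest such $X$ is given by
$$\|h\|_{X'}=\Big\|\rho(s,t)\,h^{**}(s)\frac{\varphi(t)}t\Big\|_{Z'(I^2)}.\tag{3}$$

Section 6 shows that (3) contains (1), and computes examples.

### Conventions and standard facts

For points, $|x|$ is the maximum norm. Thus $\pi(x,y)=(|x|^d,|y|^k)$ is a measure preserving map $\Omega\to I^2$. For each dyadic cube $Q$, fix a smooth $\phi_Q\ge\mathbf 1_Q$ supported in the open concentric cube $3Q$, with $|\partial^\alpha\phi_Q|\lesssim\ell(Q)^{-|\alpha|}$ for $|\alpha|\le m$.

We use the following facts [BS], where $\|\cdot\|$ is any r.i. norm and $\varphi_Y$ is the fundamental function of $Y$.

- **(R1)** If $f^{**}\le g^{**}$, or equivalently $\int(|f|-\lambda)_+\le\int(|g|-\lambda)_+$ for all $\lambda>0$, then $\|f\|\le\|g\|$. In particular, conditional expectations are contractions.
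- **(R2)** If $\mu_f(A\lambda)\le B\mu_g(\lambda)$ for all $\lambda>0$, with $B\ge1$, then $\|f\|\le AB\|g\|$.
- **(R3)** $g^{**}(t)\le\|g\|_{Y'}/\varphi_{Y'}(t)$, and $t/\varphi_{Y'}(t)=\varphi_Y(t)$ is nondecreasing.

We also use that $X(Y)$ is a Banach function space with associate space $X'(Y')$ [Bu, Bl].

## 2. Proof of Theorem A

**Lemma 1.** If $u\in W^{m}L^1$ and $0\le v\in L^1$, then $\int|u|v\lesssim\int|D^mu|\,M_mv$.

*Proof.* We first show, by the argument of Meyers and Ziemer (compare [BMOPR, Theorem 2.1]), that
$$\int|u|v\lesssim\|u\|_1\|v\|_1+\int|\nabla u|\,M_1v.\tag{4}$$
We may assume $u\ge0$. Let $A=\{u>\lambda\}$ have finite perimeter. If $|A|>2^{-n-1}$, then $\int_Av\le2^{n+1}|A|\|v\|_1$.

Otherwise, the maximal dyadic cubes with $|A\cap Q|>2^{-n-1}|Q|$ cover almost all of $A$ and satisfy $|A\cap Q|\le|Q|/2$. The relative isoperimetric inequality gives $\ell(Q)^{n-1}\lesssim|D\mathbf 1_A|(\operatorname{int}Q)$, so
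$$\int_Qv=\ell(Q)^{n-1}\cdot\ell(Q)\langle v\rangle_Q\lesssim\int_{\operatorname{int}Q}M_1v\;d|D\mathbf 1_A| .$$
Sum over $Q$ and integrate in $\lambda$. The coarea formula gives (4).

Now let $j\ge1$. On a dyadic cube $Q$,
$$M_jv\le\sup_{P\supseteq Q}\ell(P)^j\langle v\rangle_P+\sum_{R\subsetneq Q}\ell(R)^j\langle v\rangle_R\mathbf 1_R .$$
The sum has mean $\sum_{i\ge1}2^{-ij}\ell(Q)^j\langle v\rangle_Q\le\ell(Q)^j\langle v\rangle_Q$ over $Q$. Hence $\langle M_jv\rangle_Q\le2\sup_{P\supseteq Q}\ell(P)^j\langle v\rangle_P$. This gives
$$\|M_jv\|_1\le2\|v\|_1,\qquad M_1M_jv\le2M_{j+1}v .$$
Apply (4) to the derivatives of order $j$ with the weight $M_jv$, for $j=1,\dots,m-1$. Since $\|v\|_1\le M_mv$ everywhere, the lemma follows. ∎

The next lemma is a rearrangement version of the known fact that fractional maximal functions are $A_1$ weights.

**Lemma 2.** Let $0\le v\in L^1$, $w=M_mv$ and $\theta=1-m/n$. Then $w^*(s)\le(2^nt/s)^\theta w^*(t)$ for $0<s\le t<1$. Consequently,
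$$\int_0^t(w^*)^p\le C_{n,m,p}\;t\,w^*(t)^p\qquad(1\le p<1/\theta).\tag{5}$$

*Proof.* Assume $v\neq0$. Put $a_Q=\ell(Q)^m\langle v\rangle_Q=|Q|^{-\theta}\int_Qv$, $\lambda=w^*(t)\ge a_\Omega$ and $\Lambda=(2^nt/s)^\theta\lambda$.

The maximal cubes $P$ with $a_P>\lambda$ are proper subcubes of total measure at most $t$. Comparison with the parent cube gives $\int_Pv\le\lambda(2^n|P|)^\theta$. Each maximal cube $Q$ with $a_Q>\Lambda$ lies in some $P$, and
$$\Big(\sum_{Q\subset P}|Q|\Big)^\theta\le\sum_{Q\subset P}|Q|^\theta\le\frac1\Lambda\int_Pv\le\Big(\frac st|P|\Big)^\theta .$$
Thus $|\{w>\Lambda\}|\le s$. ∎

*Proof of (2).* The upper bound follows from Lemma 1 and Hölder's inequality. For the lower bound, assume $0\le v\ne0$, put $w=M_mv$, and fix $t\in(0,1)$.

The set $\{w>w^*(t)/2\}$ has measure greater than $t$. By Vitali's covering lemma there are finitely many dyadic cubes $P$ with $a_P>w^*(t)/2$, with disjoint triples $3P$, and with $\sigma:=\sum|P|\ge9^{-n}t$. Put
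$$u_t=\frac t\sigma\sum_P\ell(P)^m\phi_P .$$
Then $\|D^mu_t\|_\infty\lesssim1$ and $\|D^mu_t\|_1\lesssim t$, so $|D^mu_t|^{**}\lesssim\mathbf 1_{(0,t)}^{**}$. By (5),
$$\int u_tv\ge\frac t\sigma\sum_P|P|a_P\ge\frac t2w^*(t)\gtrsim\int_0^tw^* .$$
Given a finite sum $f=\sum c_i\mathbf 1_{(0,t_i)}$ with $c_i\ge0$, put $u=\sum c_iu_{t_i}$. Then $|D^mu|^{**}\lesssim f^{**}$, so $\|u\|_{W^mZ}\lesssim\|f\|_Z$. Also $\int uv\gtrsim\int fw^*$. The supremum of the last integral over such $f$ with $\|f\|_Z\le1$ is $\|w\|_{Z'}$. ∎

*Proof of parts 1, 2 and 4.* Part 1 follows from (2) and $E''=E$.

The functional $\|M_mv\|_{Z'}$ is a Banach function norm, because $M_m$ is sublinear, commutes with increasing limits, and satisfies $\|v\|_1\le M_mv\le\|v\|_\infty$. It is therefore the norm of $(\mathcal L^mZ)'$. By part 1, $W^mZ\hookrightarrow E$ if and only if $E'\hookrightarrow(\mathcal L^mZ)'$, that is, $\mathcal L^mZ\hookrightarrow E$. This is part 2.

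The functional in part 4 is a supremum of r.i. function norms. It is finite at $f=1$, since $\|M_mv\|_1\le2\|v\|_1\lesssim\|v\|_{E'}$. So it defines an r.i. space. A space $Z$ embeds into it exactly when $\sup_{\|v\|_{E'}\le1}\|M_mv\|_{Z'}<\infty$. Now apply part 1. ∎

*Proof of part 3.* Let $0<\varepsilon<1$ and choose $J$ with $2^{-Jm}\le\varepsilon^n$. Let $A\subset I$ consist of the first $\varepsilon$-fraction of each dyadic interval of length $2^{-J}$, and put $v=\varepsilon^{-n}\mathbf 1_{A^n}$.

If $\ell(Q)\ge2^{-J}$, then $\langle v\rangle_Q=1$. For smaller cubes, $a_Q\le2^{-Jm}\varepsilon^{-n}\le1$. Thus $M_mv=1$, and
$$\|\mathbf 1_{A^n}\|_{\mathcal L^mZ}\ge1/\|1\|_{Z'},\qquad\|\mathbf 1_{A^n}\|_{\mathcal R(X,Y)}=n\,\varphi_X(\varepsilon^{n-1})\varphi_Y(\varepsilon).$$
The second quantity tends to $0$ with $\varepsilon$ unless $X=Y=L^\infty$. Banach function spaces with the same elements have equivalent norms, so the inclusion is strict. ∎

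## 3. Necessity of (H) and (F)

For $g\ge0$ on $I^2$, put
$$\bar g(s,t)=\frac1t\int_0^tg(s,\tau)\,d\tau,\qquad H'g(s,t)=\frac{\rho(s,t)}s\int_0^s\bar g(\sigma,t)\,d\sigma .$$
By Fubini's theorem, the adjoints of $H$ and $F$ are $H'$ and $g\mapsto\mathbf 1_\Delta\rho\bar g$.

Call $(g,h)$ *admissible* if $h\in X'$ is nonincreasing, $g\ge0$ is nonincreasing in $t$, and $\|g(s,\cdot)\|_{Y'}\le h(s)$ for all $s$. By duality, (H) and (F) are respectively equivalent to

- **(H′)** $\|H'g\|_{Z'}\lesssim\|g\|_{X'(Y')}$ for all $g\ge0$;
- **(F′)** $\|\mathbf 1_\Delta\rho\bar g\|_{Z'}\lesssim\|h\|_{X'}$ for all admissible $(g,h)$.

For (F′) we used $(L^1(Y))'=L^\infty(Y')$ and the fact that rearranging $g$ in $t$ can only increase $\bar g$.

In the rest of this section we assume (E). By Theorem A,
$$\|M_mv\|_{Z'}\lesssim\|v\|_{X'(Y')}.\tag{6}$$

### (E) implies (H′)

Let $0\le g\in X'(Y')$, $v=g\circ\pi$ and $w=M_mv$. Then $v$ and $g$ have the same $X'(Y')$ norm.

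Given $(s,t)$, let $a,b$ be the smallest numbers of the form $2^{-j}$ with $a^d\ge s$ and $b^k\ge t$. Put $R(s,t)=[0,a)^d\times[0,b)^k$, and define $T\psi(s,t)=\langle\psi\rangle_{R(s,t)}$. This box has measure at most $2^nst$ and is a disjoint union of dyadic cubes of side $r=\min(a,b)$. Hence
$$H'g(s,t)\le2^nr^m\langle v\rangle_{R(s,t)}\le2^n\,Tw(s,t).$$

The function $|T\psi|\circ\pi$ is dominated a.e. by the composition of the dyadic Hardy–Littlewood maximal operators in $x$ and in $y$, applied to $\psi$. So $T$ is bounded on $L^p$ for $p>1$. Fix $1<p<1/\theta$. For $\tau\in(0,1)$ and $\lambda=w^*(\tau)$ we have $Tw\le\lambda+T(w-\lambda)_+$. By (5),
$$(Tw)^*(\tau)\le\lambda+C\tau^{-1/p}\|(w-\lambda)_+\|_p\lesssim w^*(\tau).$$
Thus $\|H'g\|_{Z'}\lesssim\|w\|_{Z'}$, and (6) gives (H′). ∎

### (E) implies (F′)

Here $g(s,\cdot)$ may depend arbitrarily on $s$, whereas $M_m$ averages in $x$. We therefore rearrange the fibres so that those which are similar down to a given scale fill whole cubes of that scale.

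Let $(g,h)$ be admissible. We may assume $h>0$. Put
$$r_j=4^{-j},\qquad G_i=[r_{i+1}^d,r_i^d),\qquad T_j=[r_{j+1}^k,r_j^k).$$
Up to a null set, $\Delta\subset\bigcup_{0\le i\le j}G_i\times T_j$. By the Fatou property, it suffices to bound the norm of $t^{m/k}\bar g$ on $\Delta_J=\bigcup_{0\le i\le j\le J}G_i\times T_j$, uniformly in $J$.

*Step 1: classifying the fibres.* Fix $i\le J$ and put $U=h(r_{i+1}^d)/\varphi_{Y'}(r_i^k)$. For $s\in G_i$ and $j\ge i$, put
$$\gamma_s=g(s,\cdot)+U\mathbf 1_{(0,r_i^k)},\qquad V_j(s)=\gamma_s^{**}(r_j^k).$$
Then $\|\gamma_s\|_{Y'}\le2h(r_{i+1}^d)$ and $V_j\le V_{j+1}\le4^kV_j$. By (R3), $U\le V_i\le2U$. Define integers $\kappa_j(s)$ by
$$4^{k\kappa_j}U\le V_j<4^{k(\kappa_j+1)}U .$$
Then $\kappa_i=0$ and $\kappa_{j+1}-\kappa_j\in\{0,1\}$. Let $\mathcal P_j$ be the partition of $G_i$ into the nonempty level sets of $(\kappa_i,\dots,\kappa_j)$. Each $A\in\mathcal P_j$ has at most two children in $\mathcal P_{j+1}$.

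*Step 2: placing the classes in space.* For $A\in\mathcal P_j$, put $N(j,A)=\lceil|A|r_j^{-d}\rceil+1$. Then $N(i,G_i)=2\le4^d-1$, and the children $A'$ of $A$ satisfy
$$\sum_{A'}N(j+1,A')\le4^d|A|r_j^{-d}+4\le4^dN(j,A).$$
So for $i\le j\le J$ we can choose inductively sets
$$E(j,A)\subset\{x\in I^d:r_{i+1}\le|x|<r_i\}$$
such that $E(j,A)$ is a union of $N(j,A)$ dyadic cubes of side $r_{j+1}$, and the sets assigned to the children of $A$ are disjoint subsets of $E(j,A)$. Note that $|E(j,A)|\ge4^{-d}|A|$.

Fix a point in each class. For $x\in E(i,G_i)$, take the pair $(j,A)$ with the largest $j$ such that $x\in E(j,A)$, and let $s(x)$ be the fixed point of $A$. By nestedness, $x\in E(j,A)$ implies $s(x)\in A$ for every pair $(j,A)$. Put $v(x,y)=\gamma_{s(x)}(|y|^k)$.

Do this for every $i\le J$, and put $v=0$ for all remaining $x$. Then $\|v(x,\cdot)\|_{Y'}\le2h(4^{-d}|x|^d)$, so $\|v\|_{X'(Y')}\lesssim\|h\|_{X'}$.

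*Step 3: comparison.* Let $A\in\mathcal P_j$, let $\kappa$ be the value of $\kappa_j$ on $A$, and put $\Lambda=r_j^m4^{k\kappa}U$. On $A\times T_j$,
$$t^{m/k}\bar g(s,t)\le r_j^mV_{j+1}(s)\le4^{2k}\Lambda .$$
If $Q$ is one of the cubes forming $E(j,A)$, the mean of $v$ over the dyadic cube $Q\times[0,r_{j+1})^k$ is at least $\inf_AV_{j+1}\ge4^{k\kappa}U$. Hence
$$M_mv\ge4^{-m}\Lambda\quad\text{on}\quad E(j,A)\times\{r_{j+2}\le|y|<r_{j+1}\}.$$
These sets are pairwise disjoint as $i,j,A$ vary, and each has measure at least $4^{-n}|A\times T_j|$. By (R2) and (6),
$$\|\mathbf 1_{\Delta_J}t^{m/k}\bar g\|_{Z'}\lesssim\|M_mv\|_{Z'}\lesssim\|h\|_{X'} .\qquad∎$$

## 4. Sufficiency

Let $\mathbb E_j$ denote averaging over the dyadic cubes of side $2^{-j}$. It is a contraction on $X'(Y')$, by (R1) and Minkowski's inequality. For $v\ge0$,
$$M_m\mathbb E_Jv=\max_{0\le j\le J}2^{-jm}\mathbb E_jv\uparrow M_mv .$$
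So to prove (6), and hence (E), we may assume that $v\ge0$ is constant on dyadic cubes of side $2^{-J}$, provided the bounds do not depend on $J$.

Write $v_x=v(x,\cdot)$. List the dyadic cubes of $I^d$ of side $2^{-J}$ in order of nonincreasing $\|v_x\|_{Y'}$. For $s$ in the $\nu$th dyadic interval of length $2^{-Jd}$, let $x(s)$ be the centre of the $\nu$th cube. Put
$$g(s,t)=v_{x(s)}^*(t),\qquad h(s)=\|g(s,\cdot)\|_{Y'}.\tag{7}$$
Then $(g,h)$ is admissible and $\|h\|_{X'}=\|v\|_{X'(Y')}\gtrsim\|v\|_1$.

**Lemma 3.** With this notation,
$$\|M_mv\|_{Z'}\lesssim\|v\|_1+\|H'g\|_{Z'}+\|\rho\bar g\|_{Z'} .$$
If $d\le m$, the last term can be replaced by $\|\mathbf 1_\Delta\rho\bar g\|_{Z'}$.

*Proof.* Fix $\lambda>0$, and let $r=2^{-j}$ with $0\le j\le J$. For a dyadic cube $Q\subset I^d$ and $0<b\le1$, put
$$B(Q,b)=\ell(Q)^{m-d}\int_Qv_x^{**}(b)\,dx .$$
Given numbers $\beta_Q\in\{0\}\cup[r^k,1]$, indexed by the cubes of side $r$, put
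$$\Sigma_r(\beta)=\sum_{Q:\ \beta_Q>0}|Q|\,\beta_Q\,\big(B(Q,\beta_Q)-2\lambda\big).$$
Let $\beta^0_Q$ be the measure of the section of $\{r^m\mathbb E_jv>2\lambda\}$ over $x\in Q$. The Hardy–Littlewood inequality on each section gives $\int(r^m\mathbb E_jv-2\lambda)_+\le\Sigma_r(\beta^0)$. Therefore
$$\int(M_mv-2\lambda)_+\le\sum_r\Sigma_r(\beta^0).\tag{8}$$

For every $\beta$ we have $\Sigma_1(\beta)\le(\|v\|_1-\lambda)_+$. For $r<1$ and $b=\max_Q\beta_Q>0$, we claim that
$$\Sigma_r(\beta)\le2\int_{r^d}^{(2r)^d}\!\!\int_0^1(2^{m+d}H'g-\lambda)_+\,dt\,ds+2\int_{r^d}^1\int_{r^k/2}^{b}(r^m\bar g-\lambda)_+\,dt\,ds.\tag{9}$$
Put $\beta(s)=\beta_Q$ when $x(s)\in Q$. Since $\int_0^1\beta(s)\,ds\ge r^db$,
$$\Sigma_r(\beta)\le\int_0^1\!\!\int_0^{\beta(s)}(r^mg-\lambda)\,dt\,ds-\lambda r^db\le r^db\,(A-\lambda)+\int_{r^d}^1\int_0^{\beta(s)}(r^mg-\lambda)\,dt\,ds,$$
where $A$ is $r^m$ times the mean of $g$ over $(0,r^d)\times(0,b)$.

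The function $\bar g$ is nonincreasing in $t$. Hence $A\le2^{m+d}H'g$ on the rectangle $(r^d,(2r)^d)\times(b/2,b)$, whose area is at least $r^db/2$. For the same reason,
$$\int_0^{\beta(s)}(r^mg-\lambda)\,dt\le2\int_{\beta(s)/2}^{\beta(s)}(r^m\bar g-\lambda)_+\,dt .$$
This proves (9).

Now sum (9) over $r$. The first integrals are taken over disjoint strips. In the second integrals, a point $(s,t)$ occurs only for those $r$ with $\epsilon_r:=r^m/(2^m\rho(s,t))\le1$. For these $r$ we have $(r^m\bar g-\lambda)_+\le\epsilon_r(2^m\rho\bar g-\lambda)_+$, and $\sum\epsilon_r\le2$.

Put $G=\|v\|_1+2^{m+d}H'g+2^m\rho\bar g$. The function $(\cdot-\lambda)_+$ is superadditive on $[0,\infty)$. So for some $C\ge2$ independent of $\lambda$,
$$\int(M_mv-2\lambda)_+\le C\int(G-\lambda)_+\le\int(CG-2\lambda)_+ .$$
By (R1), the first assertion follows.

Now let $d\le m$. For each $Q$ of side $r$ with $\beta_Q^0>0$, choose the dyadic number $R\in[r,1]$ with $R^k\le\beta^0_Q<(2R)^k$. Assign $Q$ to its ancestor $P$ of side $R$. Since $m\ge d$,
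$$B(Q,\beta_Q^0)\le R^{m-d}\int_Qv_x^{**}(R^k)\,dx .$$
By superadditivity, the cubes of side $r$ assigned to $P$ contribute at most $r^d(2R)^k(B(P,R^k)-2\lambda)_+$ to (8). Summing over $r\le R$ gives
$$\sum_r\Sigma_r(\beta^0)\le2^{k+1}\sum_R\Sigma_R(\beta^1),$$
where $\beta^1_P=R^k$ if $B(P,R^k)>2\lambda$, and $\beta^1_P=0$ otherwise. For $\beta^1$, the last integral in (9) is taken over a subset of $\{s>R^d,\ t<R^k\}\subset\Delta$. We conclude as before, with $\mathbf 1_\Delta\rho\bar g$ in place of $\rho\bar g$. ∎

For $i\ge0$ put
$$S_i=[2^{-i-1},2^{-i}),\qquad\tau_i=2^{-ik/d},\qquad\rho_i(t)=\min(t,\tau_i)^{m/k},\qquad h_i=h(2^{-i-1}).$$
On $S_i\times I$ we have $2^{-m}\rho_i\le\rho\le\rho_i$.

**Lemma 4.** Assume (H). Let $h$ and $\gamma_i$ be nonnegative and nonincreasing, with $\|\gamma_i\|_{Y'}\le C_0h_i$. Put $\Gamma(s,t)=\rho_i(t)\gamma_i^{**}(t)$ for $s\in S_i$. Then $\|\Gamma\|_{Z'}\lesssim C_0\|h\|_{X'}$.

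*Proof.* Put $\tilde g(s,t)=\gamma_i(t)$ for $s\in S_{i+1}$, and $\tilde g=0$ for $s\in S_0$. Then $\|\tilde g(s,\cdot)\|_{Y'}\le C_0h(s)$ and $H'\tilde g\ge2^{-m-2}\Gamma$. Apply (H′). ∎

*End of the proof of Theorem B(a).* Assume (H) and $k\le m$. Let $(g,h)$ be any admissible pair, and put $U_i=h_i/\varphi_{Y'}(\tau_i)$. On $\Delta\cap(S_i\times I)$ we have $t<\tau_i$. By (R3) and $m/k\ge1$,
$$\rho\bar g\le t^{m/k}h_i/\varphi_{Y'}(t)\le\tau_i^{m/k}U_i$$
there. Take $\gamma_i=U_i\mathbf 1_{(0,\tau_i)}$ in Lemma 4. Then $\Gamma\ge2^{-m}\tau_i^{m/k}U_i$ on $S_i\times(\tau_i/2,\tau_i)$, and (R2) gives (F′). ∎

In the next two proofs, $g$ and $h$ are given by (7).

*Proof of Theorem B(b).* Assume (H). By Lemma 3, it suffices to show $\|\rho\bar g\|_{Z'}\lesssim\|h\|_{X'}$.

For $i<Jd$, the interval $S_i$ is a union of dyadic intervals of length $2^{-Jd}$. Choose $s_i$ uniformly at random among their midpoints, independently for different $i$. For $i\ge Jd$, the fibre $g(s,\cdot)$ does not depend on $s\in S_i$, and we fix any $s_i\in S_i$. Put $\gamma_i=g(s_i,\cdot)$.

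By Lemma 4, $\|\Gamma\|_{Z'}\lesssim\|h\|_{X'}$ for each of the finitely many outcomes. The mean of $\mu_\Gamma$ over the outcomes is the distribution function of $\sum_i\mathbf 1_{S_i}(s)\rho_i(t)\bar g(s,t)$, and this function dominates $\rho\bar g$. The D-convexity of $Z'$ finishes the proof. ∎

*Proof of Theorem B(c).* Assume (H) and (F). If $d\le m$, Lemma 3 gives (6) at once.

Suppose $Y'$ is D-convex. By Lemma 3 it remains to bound $\rho\bar g$ outside $\Delta$. Let $\psi_i\ge0$ be the nonincreasing function whose distribution function is the mean of $\mu_{g(s,\cdot)}$ over $s\in S_i$. By D-convexity, $\|\psi_i\|_{Y'}\lesssim h_i$. So Lemma 4 applies to
$$\gamma_i=\psi_i+U_i\mathbf 1_{(0,\tau_{i+1})},\qquad U_i=h_i/\varphi_{Y'}(\tau_{i+1}).$$

For $\lambda>0$, let $L=\{(s,t)\in(S_i\times I)\setminus\Delta:\bar g(s,t)>2\lambda\}$, and suppose $L\ne\emptyset$. Points of $L$ have $t\ge\tau_{i+1}$, so $U_i>2\lambda$ by (R3). Hence $\{t\in(0,1):\gamma_i^{**}(t)>\lambda\}=(0,b)$ for some $b\ge\tau_{i+1}$.

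We claim that $|L|\le b|S_i|$. This is clear if $b=1$. Otherwise $\gamma_i^{**}(b)=\lambda$, so $\psi_i\le\lambda$ on $(b,1)$ and $\int(\psi_i-\lambda)_+\le\lambda b$. The inequality $\bar g(s,t)\le\lambda+t^{-1}\int(g(s,\cdot)-\lambda)_+$ then gives
$$|L|\le\frac1\lambda\int_{S_i}\int_0^1(g-\lambda)_+=\frac{|S_i|}\lambda\int_0^1(\psi_i-\lambda)_+\le b|S_i| .$$

On $S_i\times(b/2,b)$ we have $\Gamma>4^{-m}\tau_i^{m/k}\lambda$, while $\rho\le\tau_i^{m/k}$ on $S_i\times I$. Given $\eta>0$, take $\lambda=\eta\tau_i^{-m/k}$ and sum over $i$. We obtain
$$\big|\{\rho\bar g>2\eta\}\setminus\Delta\big|\le2\,\big|\{\Gamma>4^{-m}\eta\}\big| .$$
Now (R2) and Lemma 4 finish the proof. ∎

*Proof of Theorem C.* Let $\mathcal N(h)$ be the right side of (3). We show that (E) holds if and only if $\mathcal N(h)\lesssim\|h\|_{X'}$ for all $h$.

For the pair (7), (R3) gives $\bar g(s,t)\le h(s)\varphi(t)/t$. So both $H'g$ and $\rho\bar g$ are at most $\rho\,h^{**}(s)\varphi(t)/t$. Lemma 3 gives sufficiency.

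Conversely, let $\psi_\varepsilon$ be the derivative of the concave function $\min(\varphi(t),t/\varepsilon)$. It is nonincreasing and $\int_0^t\psi_\varepsilon\le\varphi(t)$, so $\|\psi_\varepsilon\|_{Y'}\le1$. Apply (H′) to $h^*(s)\psi_\varepsilon(t)$ and let $\varepsilon\to0$. This gives necessity.

If $\mathcal N(1)=\infty$, no $X$ satisfies (E). Otherwise $\mathcal N$ is an r.i. function norm, and by duality its associate norm defines the smallest $X$. ∎

## 5. Counterexamples: proof of Theorem B(d)

### The case $k>m$

Let $1<p<k/m$ and $1/q=1/p-m/k$. Take $Z=L^{p,q}$, $Y=L^q$ and $X=L^1$.

*(H) holds.* Let $f\ge0$ with $\|f\|_Z\le1$, and put $f_i(\tau)=\langle f(\cdot,\tau)\rangle_{S_i}$. By (R1), $\|f_i\|_{p,q}\lesssim2^{i/p}$.

The operator $K\psi(t)=\int_t^1\tau^{m/k-1}\psi(\tau)\,d\tau$ maps $L^1$ to $L^{k/(k-m)}$ and $L^{k/m,1}$ to $L^\infty$. By interpolation it maps $L^{p,q}$ to $L^q$. Since $Hf(s,\cdot)\le\sum_{2^{-i}>s}Kf_i$, we get $\|Hf(s,\cdot)\|_q\lesssim s^{-1/p}$, which is integrable.

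*(F) fails.* Split $(1/2,1)$ into $N$ equal intervals $A_\nu$. Put $t_\nu=2^{-k-\nu}$ and
$$f=\sum_{\nu=1}^Nt_\nu^{-1/p}\mathbf 1_{A_\nu\times(t_\nu,2t_\nu)} .$$
Then $f$ is supported in $\Delta$, and $\|f\|_{p,q}\approx N^{1/q-1/p}\to0$. But $Ff\gtrsim t_\nu^{-1/q}$ on $A_\nu\times(0,t_\nu)$, so $\|Ff(s,\cdot)\|_q\gtrsim1$ on $(1/2,1)$. Thus (F) fails with $h=1$.

### The case $d>m$

Let $1<p<d/m$ and $1/P=1/p-m/d$. Take $Z=Y=L^{p,\infty}$ and $X=L^{P,\infty}$.

*(H) and (F) hold.* Let $f\ge0$ with $\|f\|_Z\le1$. Then $\langle f\rangle_{S_i\times S_j}\lesssim2^{(i+j)/p}$, so
$$Hf(s,t)\lesssim\sum_{2^{-i}>s,\ 2^{-j}>t}2^{-im/d}2^{(i+j)/p}\lesssim s^{-1/P}t^{-1/p} .$$
This gives (H). For $s\in S_i$, Minkowski's inequality gives
$$\|Ff(s,\cdot)\|_Y\lesssim\int_0^{\tau_i}\tau^{m/k+1/p-1}f(s,\tau)\,d\tau .$$
The mean of the right side over $S_i$ is at most a constant times $2^{i/p}\sum_{2^{-j}<2\tau_i}2^{-jm/k}\lesssim2^{i/P}$. So the left side of (F) is at most a constant times
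$$\sum_i2^{-i/P'}h^*(2^{-i-1})\lesssim\|h\|_{P',1}\approx\|h\|_{X'} .$$

*(E) fails.* For large $N$, take dyadic cubes $Q_1,\dots,Q_N\subset I^d$ of side $r=2^{-N}$ with disjoint triples. Put $R_\nu=[0,2^{-\nu})^k$ and
$$u(x,y)=r^m\sum_{\nu=1}^N|R_\nu|^{-1/p}\phi_{Q_\nu}(x)\phi_{R_\nu}(y).$$
Since $\ell(R_\nu)\ge r$, we have $|D^mu|\lesssim\sum_\nu|R_\nu|^{-1/p}\mathbf 1_{3Q_\nu\times3R_\nu}$. Hence $\mu_{|D^mu|}(\lambda)\lesssim r^d\lambda^{-p}$, and $\|u\|_{W^mZ}\lesssim r^{d/p}$.

On the other hand, $\|u(x,\cdot)\|_Y\gtrsim r^m$ on $\bigcup Q_\nu$. Therefore
$$\|u\|_{X(Y)}\gtrsim r^m(Nr^d)^{1/P}=N^{1/P}r^{d/p} .$$
Let $N\to\infty$. ∎

## 6. Examples

**Recovering (1).** Take $m=k=1$ and $Y=L^\infty$. The function in (3) is $\Phi(s,t)=h^{**}(s)\min(1,s^{1/d}/t)$. Fix $s_0\in(0,1)$.

We have $\Phi\ge h^{**}(s_0)$ on $\Delta\cap\{s<s_0\}$, a set of measure $s_0^{n'}/n'$. Since $sh^{**}(s)$ is nondecreasing, the set $\{\Phi>h^{**}(s_0)\}$ lies in $\{s<s_0,\ t<s_0s^{1/d-1}\}$, which has measure at most $d\,s_0^{n'}$. By (R2), the norms (3) and (1) are equivalent.

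**Corollary D.** Let $1<p<q\le\infty$ and $\delta=m-k(1/p-1/q)$. Interpret $L^{\infty,1}$ as $L^\infty$. If $\delta\le0$, no $X$ satisfies $W^mL^p\hookrightarrow X(L^{q,1})$. If $\delta>0$, the smallest such $X$ is

- $L^{P,p}$ with $1/P=1/p-\delta/d$, if $\delta p<d$;
- $L^{\infty,p;-1}$, with norm equivalent to $\|s^{-1/p}\log(e/s)^{-1}f^*(s)\|_{p}$, if $\delta p=d$;
- $L^\infty$, if $\delta p>d$.

*Proof.* Apply Theorem C with $\varphi(t)=t^{1/q}$. Splitting the integral at $t=s^{k/d}$ shows that $\|\rho(s,t)t^{1/q-1}\|_{L^{p'}(dt)}$ is infinite if $\delta\le0$, and comparable to $s^{\delta/d}$ otherwise. So for $\delta>0$,
$$\|h\|_{X'}\approx\|s^{\delta/d}h^{**}(s)\|_{p'} .$$
This is equivalent to the norm of $L^{P',p'}$ if $\delta p<d$, and to that of $L^1$ if $\delta p>d$. If $\delta p=d$, use the known fact that the associate space for the norm $\|s^{1/p}h^{**}\|_{p'}$ is $L^{\infty,p;-1}$ [EKP]. ∎

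For instance, for $n-1<p\le n$,
$$W^1L^p\hookrightarrow\mathcal R\big(L^{\infty,p;-1},\,L^{p/(n-p),1}\big),$$
and the outer space is optimal. The case $p=n$ is the critical embedding of [CS]. The other cases are estimates of Brezis–Wainger type at subcritical exponents.

The embeddings of Corollary D do not all follow from the optimal target $\mathcal R(L^{\sigma,p},L^\infty)$ of [CS], where $\sigma=p(n-1)/(n-p)$. Let $n\ge3$, $m=k=1$, $1<p<n$, and choose $q\in(p,\sigma)$ with $\delta p<d$. The indicator of $[0,a]^{n-1}\times I$ has norm comparable to $a^{(n-2)/\sigma}$ in that target. Its norm in $\mathcal R(L^{P,p},L^{q,1})$ is at least a constant times $a^{(n-1)/\sigma-1/q}$. The ratio of the second to the first tends to infinity as $a\to0$.

## References

- [AK] R. Algervik, V. I. Kolyada, *On Fournier–Gagliardo mixed norm spaces*, Ann. Acad. Sci. Fenn. Math. 36 (2011), 493–508.
- [BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
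- [Bl] A. P. Blozinski, *Multivariate rearrangements and Banach function spaces with mixed norms*, Trans. Amer. Math. Soc. 263 (1981), 149–167.
- [BMOPR] S. Bortz, K. Moen, A. Olivo, C. Pérez, E. Rela, *Weighted Sobolev inequalities via the Meyers–Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates*, arXiv:2603.05382.
- [Bu] A. V. Bukhvalov, *Spaces with mixed norm*, Vestnik Leningrad. Univ. (1973), no. 19, 5–12.
- [CPS] A. Cianchi, L. Pick, L. Slavíková, *Higher-order Sobolev embeddings and isoperimetric inequalities*, Adv. Math. 273 (2015), 568–650.
- [C] N. Clavero, *Optimal Sobolev Embeddings in Spaces with Mixed Norm*, PhD thesis, University of Barcelona, 2014.
- [CS] N. Clavero, J. Soria, *Optimal rearrangement invariant Sobolev embeddings in mixed norm spaces*, arXiv:1406.7760.
- [EKP] D. E. Edmunds, R. Kerman, L. Pick, *Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms*, J. Funct. Anal. 170 (2000), 307–355.
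- [FPW] B. Franchi, C. Pérez, R. L. Wheeden, *Sharp geometric Poincaré inequalities for vector fields and non-doubling measures*, Proc. London Math. Soc. 80 (2000).
- [KP] R. Kerman, L. Pick, *Optimal Sobolev imbeddings*, Forum Math. 18 (2006), 535–570.
- [M] V. Maz'ya, *Sobolev Spaces*, Springer, 1985.
- [MZ] N. G. Meyers, W. P. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977).
- [MS] S. Montgomery-Smith, E. M. Semenov, *Random rearrangements and operators*, arXiv:math/9704213.
- [MW] B. Muckenhoupt, R. L. Wheeden, *Weighted norm inequalities for fractional integrals*, Trans. Amer. Math. Soc. 192 (1974), 261–274.
- [N] Yu. V. Netrusov, *Theorems of imbedding Besov spaces into ideal spaces*, Zap. Nauchn. Sem. LOMI 159 (1987), 69–82.
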